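\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{coro}[tm]{Corollary}
\newtheorem{lem}[tm]{Lemma}
\newtheorem{rk}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Uniqueness and multiplicity of solutions of the Eliashberg equations with Coulomb repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear isotropic Eliashberg equations with a Coulomb pseudopotential, at any temperature $T\ge0$. A nonzero solution exists exactly when the normal state is linearly unstable. It is unique up to a constant phase, among complex and sign-changing gap functions, whenever an explicit number $\Theta$ depending only on the electron-phonon interaction is at most $1$. The repulsion may have any strength. The condition holds for Einstein phonons with coupling $\lambda\le24$ and for Debye phonons with $\lambda\le8$. The constant $1$ is optimal, and the number of solutions tends to infinity with $\lambda$. Without the condition, a repulsion can make even the minimizer of the free energy non-unique, by breaking time-reversal symmetry.
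\end{abstract}

\section{Introduction}

Eliashberg theory \cite{E} is the standard quantitative description of phonon-mediated superconductors \cite{AD,BR,M}. It balances a retarded attraction, carried by the phonons, against the Coulomb repulsion between electrons, which is represented by a pseudopotential \cite{MA}. Its predictions are computed from a nonzero solution of a nonlinear system. We ask whether this system determines the solution.

\medskip

Consider the equations
\begin{equation}\label{Eq1}
\begin{cases}
\displaystyle Z(\omega)=1+\frac1{2\omega}\int\Lambda(\omega-\omega')\frac{\omega'}{\sqrt{\omega'^2+|\Delta(\omega')|^2}}\,\nu(d\omega'),\\[4mm]
\displaystyle Z(\omega)\Delta(\omega)=\frac12\int\Big[\Lambda(\omega-\omega')-U(|\omega|,|\omega'|)\Big]\frac{\Delta(\omega')}{\sqrt{\omega'^2+|\Delta(\omega')|^2}}\,\nu(d\omega').
\end{cases}
\end{equation}
Here $\Delta$ is the gap function and $Z$ is the mass renormalization. At temperature $T>0$, $\nu=2\pi T\sum_{n\in\mathbb Z}\delta_{\omega_n}$ is carried by the Matsubara frequencies $\omega_n=(2n+1)\pi T$. At $T=0$, $\nu$ is Lebesgue measure. To include the truncated systems used in computations, we restrict $\nu$ to $|\omega|\le\omega_b$, where $\pi T<\omega_b\le\infty$. The attraction is
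$$
\Lambda(x)=\lambda\int f_\Omega(x)\,P(d\Omega),\qquad f_\Omega(x)=\frac{\Omega^2}{\Omega^2+x^2}.
$$
The number $\lambda>0$ is the coupling constant, and the probability measure $P$ is related to the Eliashberg function by $\lambda P(d\Omega)=2\alpha^2F(\Omega)\,d\Omega/\Omega$. The kernel $U$ is the repulsion. The main example is the pseudopotential $\mu^*\ge0$ with cutoff $\omega_c$:
\begin{equation}\label{mu}
U(x,y)=\mu^*\,\mathbf 1_{x\le\omega_c}\,\mathbf 1_{y\le\omega_c}.
\end{equation}
By a \emph{solution} we mean a complex measurable function $\Delta$ with $|\Delta(-\omega)|=|\Delta(\omega)|$ that satisfies \eqref{Eq1} $\nu$-almost everywhere. We assume no sign, decay or minimality, and no parity of $\Delta$ itself. The solution $\Delta=0$ is the normal state. If $\Delta$ is a solution, so are $e^{i\theta}\Delta$ and the time-reversed state $\overline\Delta$.

\medskip

Most rigorous work on \eqref{Eq1} concerns $U=0$ and $T>0$. Yuzbashyan and Altshuler \cite{YA} wrote the free energy as that of a classical spin chain. Kiessling, Altshuler and Yuzbashyan \cite{KAY1,KAY2} analyzed the linearized equations. They conjectured that there is a single critical temperature, that the minimizer below it is unique up to a phase, and that the transition is continuous. Rens \cite{Rens1,Rens2} recently proved this conjecture, using a hidden convexity of the energy for the nonlinear part. He also proved that there is at most one \emph{positive} solution \cite[Theorem 8]{Rens2}. For $U\neq0$, he obtained upper bounds on the temperatures of linear instability \cite[Corollary 9]{Rens1}.

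\medskip

Two questions remain. The first is uniqueness in the presence of the repulsion. The kernel $\Lambda-U$ then changes sign, and typically so does the physical gap function, so positivity no longer selects a solution. The second is whether \eqref{Eq1} has nonzero solutions other than the minimizers. This question arises already for $U=0$: Abanov and Chubukov \cite{AC} found infinitely many sign-changing solutions in the related $\gamma$-model. To our knowledge, no theorem answers either question for \eqref{Eq1}.

\medskip

We show that both questions are governed by the number
\begin{equation}\label{Theta}
\Theta=\lambda\left(\frac1{24}+\frac12\iint\phi\Big(\ln\frac{\Omega}{\Omega'}\Big)P(d\Omega)P(d\Omega')\right),\qquad \phi(t)=t\coth t-1,\quad\phi(0)=0 .
\end{equation}
If $\Theta\le1$, then for every temperature and every repulsion there is at most one nonzero solution up to a phase (Theorem \ref{TH2}). It exists exactly when the normal state is unstable (Theorem \ref{TH1}). The constant $1$ cannot be increased (Theorem \ref{TH3}). Moreover, the uniqueness of the minimizer, which holds at all couplings when $U=0$, does not extend to all repulsions (Theorem \ref{TH4}).

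\medskip

We compare an arbitrary state with one given solution, through a cooperative linear operator whose coefficients are frozen at that solution. This device is used in \cite{GDS} for a non-cooperative reaction-diffusion system, and in variational form in \cite{INSZ} for Ginzburg--Landau functionals. The main new ingredient is Lemma \ref{key}. It shows that when $\Theta\le1$ the gap operator, frozen at \emph{any} solution, is positive on a fixed hyperplane. This property takes the place of positivity of the gap, and adding a repulsion preserves it.

\medskip

Section \ref{sec2} fixes notation and states the results. Existence and uniqueness are proved in Section \ref{sec3}, and the two non-uniqueness theorems in Sections \ref{sec4} and \ref{sec5}.

\section{Notations, Definitions and Main Results}\label{sec2}

\subsection{Notations and Definitions}

From now on $x,y$ denote positive frequencies, and integrals against $\nu$ are taken over $(0,\infty)$. We write $\ip uv=\int\bar uv\,d\nu$, and $v_\pm=\max\{\pm v,0\}$ for real $v$. A kernel and its integral operator have the same name. Set
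$$
\|v\|^2=\int x|v|^2\,d\nu,\qquad X=L^2\big((1+x)\nu\big).
$$
The following hypothesis is always in force.

\medskip

\noindent{\bf (H1)} $P$ is a probability measure on $(0,\infty)$ with finite second moment. The kernel $U$ is real, measurable, symmetric and bounded, and it vanishes outside $[0,\omega_c]^2$ for some $\omega_c<\infty$. Moreover, $\ip v{Uv}\ge0$ for all $v\in L^2(\nu)$.

\medskip

\noindent The kernel \eqref{mu} is admissible for all $\mu^*\ge0$ and $\omega_c$. Define
$$
A(x,y)=\tfrac12\big[\Lambda(x-y)-\Lambda(x+y)\big],\qquad H(x,y)=\Lambda(x+y),\qquad K=A+H-U .
$$
To a gap function we associate the spin components
$$
\psi=\frac{\Delta}{\sqrt{x^2+|\Delta|^2}},\qquad z=\frac{x}{\sqrt{x^2+|\Delta|^2}}=\sqrt{1-|\psi|^2},
$$
and we also call $\psi$ a solution when $\Delta$ is one. The condensation energy is defined, for $\psi\in X$ with $|\psi|\le1$, by
\begin{equation}\label{energy}
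E(\psi)=2\int(x+A1)\zeta\,d\nu-\ip\zeta{A\zeta}-\ip\psi{K\psi},\qquad\zeta=1-\sqrt{1-|\psi|^2}.
\end{equation}
For $U=0$, $T>0$ and $\omega_b=\infty$, this is the functional of \cite{YA,KAY2} up to a positive factor. Its quadratic part at $\psi=0$ is
$$
Q_1(v)=\int(x+A1)|v|^2\,d\nu-\ip v{Kv}.
$$
We call the normal state \emph{stable} if $Q_1\ge0$ on $X$, and \emph{unstable} otherwise.

\subsection{Main Results}

We begin with a linear criterion for existence, valid at every coupling.

\begin{tm}\label{TH1}
Assume {\bf (H1)} and let $T\ge0$. Every solution of \eqref{Eq1} is even. The energy $E$ attains its minimum, and every minimizer is a solution. Moreover, the following hold.
\begin{itemize}
\item[\rm(i)] If the normal state is stable, it is the only solution.
\item[\rm(ii)] If the normal state is unstable, every minimizer is nonzero.
\end{itemize}
\end{tm}

The corresponding criterion in BCS theory is due to Hainzl, Hamza, Seiringer and Solovej \cite{HHSS}. For $U=0$ and $T>0$ see \cite{Rens2}, and for the absence of odd-frequency pairing see \cite{LHSB}. Our main theorem requires one more hypothesis.

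\medskip

\noindent{\bf (H2)} The number $\Theta$ in \eqref{Theta} satisfies $\Theta\le1$.

\medskip

\noindent This hypothesis does not involve $T$, $U$ or $\omega_b$.

\begin{tm}\label{TH2}
Assume {\bf (H1)} and {\bf (H2)}, let $T\ge0$, and suppose that the normal state is unstable. Then there is a real even function $\Delta_*\neq0$ such that the set of all solutions of \eqref{Eq1} is
$$
\{0\}\cup\{e^{i\theta}\Delta_*:\theta\in\mathbb R\}.
$$
The nonzero solutions are exactly the minimizers of $E$.
\end{tm}

Thus any nonzero solution, however it was found, is the equilibrium state. Since $\phi(t)\le t^2/3$, we obtain a condition that is easy to check.

\begin{coro}\label{Cor1}
Hypothesis {\bf (H2)} holds if
$$
\lambda\big(1+8\operatorname{Var}_P(\ln\Omega)\big)\le24 .
$$
In particular, it holds for Einstein phonons $(P=\delta_\Omega)$ with $\lambda\le24$. It also holds for Debye phonons $(P=2\Omega\,d\Omega/\Omega_D^2$ on $(0,\Omega_D)$, where the variance is $1/4)$ with $\lambda\le8$.
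\end{coro}

For comparison, the coupling in real metals is argued not to exceed a value between $3$ and $4$; see \cite{KAY1}. The next corollary excludes first-order transitions, apart from the jumps that occur when a Matsubara frequency crosses a sharp cutoff.

\begin{coro}\label{Cor2}
Fix $\lambda,P,U,\omega_b$, and assume {\bf (H1)} and {\bf (H2)} for $T$ near $T_0>0$. Suppose that at $T=T_0$ no $\omega_n$ equals $\omega_b$ and $U$ is continuous at all points $(\omega_n,\omega_k)$, $n,k\ge0$. Then, for each $n$, the value $|\Delta(\omega_n)|$ of the minimizer is continuous in $T$ at $T_0$.
\end{coro}

We now turn to what happens without {\bf (H2)}.

\begin{tm}\label{TH3}
Let $\omega_b=\infty$.
\begin{itemize}
\item[\rm(i)] Fix $T>0$, an integer $k\geq 1$, and $P,U$ satisfying {\bf (H1)}. For all sufficiently large $\lambda$, \eqref{Eq1} has at least $k$ distinct pairs $\pm\Delta$ of nonzero real solutions.
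\item[\rm(ii)] For every $\varepsilon>0$ there are $T>0$, $\lambda>0$ and a two-point measure $P$ such that $\Theta<1+\varepsilon$ and \eqref{Eq1} with $U=0$ has at least two such pairs.
\end{itemize}
\end{tm}

So the constant in {\bf (H2)} is optimal. When $U=0$, the minimizer is still unique up to a phase by \cite{Rens2}. Our last result shows that a repulsion can destroy this as well.

\begin{tm}\label{TH4}
Let $\omega_b=\infty$ and $\varepsilon>0$. There are $T>0$, $\lambda\in(0,\varepsilon)$, $\mu^*\in[0,\varepsilon)$, a two-point measure $P$ and a nonincreasing cutoff function $\chi$ with values $1,\frac12,0$, with the following property. For $U(x,y)=\mu^*\chi(x)\chi(y)$, the energy has a minimizer $\psi$ that is not a constant multiple of a real function. In particular, $\psi$ and $\overline\psi$ are minimizers that do not differ by a constant phase.
\end{tm}

\begin{rk}
We do not claim that the values $24$ and $8$ are optimal for those particular spectra. Theorem \ref{TH4} uses a cutoff with two steps, and we do not decide whether the minimizer can be non-unique for \eqref{mu} when $\Theta>1$. The convention in which $\omega_b=\infty$ and the Coulomb term is cut off in $\omega'$ only gives a nonsymmetric kernel and is not covered.
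\end{rk}

\section{Proofs of the Main Results}\label{sec3}

We start with some preliminary facts. The function $\Lambda$ is even, integrable and strictly decreasing on $[0,\infty)$. Hence
\begin{equation}\label{bounds}
A\ge0,\qquad (A1)(x)\le\lambda x,\qquad \sup_x\int(A+H+|U|)(x,y)\,\nu(dy)<\infty .
\end{equation}
For the middle inequality it suffices to take $\omega_b=\infty$. Then $(A1)(\omega_n)=\pi T\sum_{|k|\le n}\Lambda(2\pi Tk)$ if $T>0$, and $(A1)(x)=\int_0^x\Lambda$ if $T=0$. By the last inequality and Schur's test, $A$, $H$ and $U$ are bounded on $L^\infty(\nu)$ and on $L^2(\nu)$.

Given a solution with components $(\psi,z)$, set
$$
m=\frac{x+Az}{z},\qquad N_z(v)=\int m|v|^2d\nu-\ip v{Av},\qquad Q_z(v)=\int m|v|^2d\nu-\ip v{Kv}.
$$
For the normal state $z\equiv1$, and $Q_z$ is the form $Q_1$ defined above.

\begin{lem}\label{basic}
Every solution is bounded and even. It satisfies $\psi\in X$, $x\le m\le C(1+x)$, and
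\begin{equation}\label{spin}
mz=x+Az,\qquad m\psi=K\psi .
\end{equation}
Moreover, for every real $v\in X$,
\begin{equation}\label{coop}
N_z(v)\ge\|v\|^2+4\ip{v_+}{Av_-}.
\end{equation}
Conversely, suppose that $z>0$, $|\psi|^2+z^2=1$, and \eqref{spin} holds for some function $m$. Then the even extension of $x\psi/z$ is a solution.
\end{lem}

\begin{proof}
Since $|\Delta|$ is even, the first equation of \eqref{Eq1} says that $Z$ is even and $xZ=x+Az$. Thus $Z\ge1$ and $m=Z\sqrt{x^2+|\Delta|^2}$. The right side of the second equation is bounded, so $\Delta$ is bounded. Together with \eqref{bounds}, this gives the bounds on $m$.

For the moment regard $\psi$ as a function on the whole line, with even and odd parts $\psi_e,\psi_o$. The second equation reads
$$
m\psi_e=K\psi_e,\qquad m\psi_o=A\psi_o .
$$
As $|\psi|\le\min\{1,C/x\}$, both parts lie in $L^2(\nu)$. By these equations so do $x\psi_e$ and $x\psi_o$. Hence $\psi_e,\psi_o\in X$.

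For real $v\in X$, the symmetry of $A$ gives
$$
\int mv^2d\nu=\int\frac xz v^2d\nu+\frac12\iint A(x,y)\Big[\frac{z(y)}{z(x)}v(x)^2+\frac{z(x)}{z(y)}v(y)^2\Big]d\nu\,d\nu\ge\|v\|^2+\ip{|v|}{A|v|}.
$$
This is \eqref{coop}. Applying it to the real and imaginary parts of $\psi_o$, we get $0=N_z(\psi_o)\ge\|\psi_o\|^2$. So $\psi_o=0$ and \eqref{spin} holds. The converse follows by substitution, with $Z=mz/x$.
\end{proof}

The next identity expresses, around a solution, the convexity found in \cite{Rens2}.

\begin{lem}\label{identity}
Let $(\psi,z)$ be a solution. Let $\tilde\psi\in X$ with $|\tilde\psi|\le1$, and set $\tilde z=(1-|\tilde\psi|^2)^{1/2}$. Then
\begin{equation}\label{id}
E(\tilde\psi)-E(\psi)=Q_z(\tilde\psi)+N_z(\tilde z-z).
\end{equation}
\end{lem}

\begin{proof}
Put $w=\tilde z-z\in X$. When $\psi$ is replaced by $\tilde\psi$, the first two terms of \eqref{energy} change by
$$
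-2\int(x+Az)w\,d\nu-\ip w{Aw}=-2\int mzw\,d\nu-\ip w{Aw}.
$$
Now $-2zw=w^2+|\tilde\psi|^2-|\psi|^2$. Therefore $E(\tilde\psi)-E(\psi)=N_z(w)+Q_z(\tilde\psi)-Q_z(\psi)$. Finally, $Q_z(\psi)=0$ by \eqref{spin}.
\end{proof}

\subsection{Proof of Theorem \ref{TH1}}

\begin{proof}[Proof of Theorem \ref{TH1}]
Evenness was shown in Lemma \ref{basic}. The rest of the proof has three steps.

\medskip

\noindent{\bf Step 1.} We minimize a relaxed energy. Let $\mathcal C$ be the convex set of pairs $(\psi,\zeta)$ with
$$
0\le\zeta\le1,\qquad|\psi|^2+(1-\zeta)^2\le1,\qquad\int(1+x)\zeta\,d\nu<\infty .
$$
Define $F(\psi,\zeta)$ on $\mathcal C$ by the expression in \eqref{energy}, with $\zeta$ now an independent variable. On $\mathcal C$ we have $|\psi|^2\le2\zeta$ and $\zeta^2\le\zeta$. So \eqref{bounds} gives
\begin{equation}\label{coercive}
F(\psi,\zeta)\ge\int(2x-C)\zeta\,d\nu\ge\int(1+x)\zeta\,d\nu-C' .
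\end{equation}
A minimizing sequence is therefore bounded in $X\times X$. A subsequence converges weakly, and the limit lies in $\mathcal C$ by convexity and Fatou's lemma.

The linear term of $F$ is weakly lower semicontinuous, since it is the supremum of its restrictions to $x\le L$. The two quadratic terms are compact forms on $X$. Indeed, their kernels restricted to $(0,L]^2$ are Hilbert--Schmidt, and the remainders have form norm $O(L^{-1/2})$ on $X$. Hence the limit minimizes $F$.

\medskip

\noindent{\bf Step 2.} Let $(\psi,\zeta)$ be any minimizer of $F$. Put $z=1-\zeta$, $S=(\psi,z)$ and $B=(K\psi,x+Az)$, and view $S$ and $B$ as $\mathbb R^3$-valued functions. The last component of $B$ is positive. Let $\tilde S$ equal $B/|B|$ for $x\le L$, and $S$ elsewhere. Differentiating $F$ along the segment from $S$ to $\tilde S$ gives
$$
\int_{x\le L}\big(|B|-B\cdot S\big)\,d\nu\le0 .
$$
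Since $|S|\le1$ and $L$ is arbitrary, $S=B/|B|$ almost everywhere. Thus $z>0$, $|\psi|^2+z^2=1$, and \eqref{spin} holds with $m=|B|$. It follows that $\min E=\min F$ and that every minimizer of $E$ is a solution.

\medskip

\noindent{\bf Step 3.} Let $\psi$ be a nonzero solution. Apply \eqref{id} once around $0$ and once around $\psi$:
$$
E(\psi)=Q_1(\psi)+N_1(1-z),\qquad -E(\psi)=N_z(1-z).
$$
Adding these and using \eqref{coop}, we obtain
\begin{equation}\label{negative}
Q_1(\psi)\le-2\|1-z\|^2<0 .
\end{equation}
This proves (i). If the normal state is unstable, then by density $Q_1(v)<0$ for some bounded $v$ with bounded support. For small $t>0$ we get $E(tv)=t^2Q_1(v)+O(t^4)<0$. This proves (ii).
\end{proof}

\subsection{Proofs of Theorem \ref{TH2} and Corollary \ref{Cor2}}

We first show that $f_\Omega(x+y)$ exceeds $f_\Omega(x)f_\Omega(y)$ by very little. Set
$$
r_\Omega(x)=\frac{\Omega x^3}{2(\Omega^2+x^2)^2}.
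$$

\begin{lem}\label{lorentz}
For $x,y\ge0$,
\begin{equation}\label{pointwise}
f_\Omega(x+y)\le f_\Omega(x)f_\Omega(y)+r_\Omega(x)r_\Omega(y),
\end{equation}
with strict inequality if $xy>0$. Moreover,
\begin{equation}\label{integrals}
\int_0^\infty r_\Omega^2\,\frac{dx}x=\frac1{24},\qquad\int_0^\infty(f_\Omega-f_{\Omega'})^2\,\frac{dx}x=\phi\Big(\ln\frac\Omega{\Omega'}\Big).
\end{equation}
\end{lem}

\begin{proof}
For \eqref{pointwise} we may take $\Omega=1$. With $p=xy$, the right side minus the left side equals
$$
\frac{p\,\big[(x-y)^2(p^2-4p+8)+p^2+12p+8\big]}{4\,\big(1+(x+y)^2\big)(1+x^2)^2(1+y^2)^2},
$$
which is positive for $p>0$. In the integrals, substitute $s=x^2$. The first equals $\frac18\int_0^\infty s^2(1+s)^{-4}ds=\frac1{24}$. With $a=\Omega^2$ and $b=\Omega'^2\ne a$, the second equals
$$
\frac{(a-b)^2}2\int_0^\infty\frac{s\,ds}{(a+s)^2(b+s)^2}=\frac{a+b}{2(a-b)}\ln\frac ab-1 ,
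$$
as claimed.
\end{proof}

The following quadrature inequality makes our bounds independent of the temperature.

\begin{lem}\label{quadrature}
Let $G=r_\Omega^2$ or $G=(f_\Omega-f_{\Omega'})^2$. For every $T\ge0$,
$$
\int G(x-\pi T)\,\frac{\nu(dx)}x\le\int_0^\infty G(x)\,\frac{dx}x .
$$
\end{lem}

\begin{proof}
We may assume $T>0$ and $G\not\equiv0$. Put $h=2\pi T$. Since $G(0)=0$, the left side is at most $\sum_{n\ge1}\frac2{2n+1}G(nh)$.

In both cases $G(x)=cx^k(a+x^2)^{-2}(b+x^2)^{-2}$ with positive constants. The second derivative of $t\mapsto\ln(a+e^{2t})$ is at most $1$, so that of $t\mapsto\ln G(e^t)$ is at least $-4$. Hence
$$
\tfrac12\big[G(xe^t)+G(xe^{-t})\big]\ge\sqrt{G(xe^t)G(xe^{-t})}\ge G(x)e^{-2t^2}\ge G(x)(1-2t^2).
$$
Let $n\ge1$ and $\ell=2/(4n+1)$. The inequality $\ln(1+u)\ge2u/(2+u)$ gives $e^\ell\le1+\frac1{2n}$, and so $e^{-\ell}\ge1-\frac1{2n}$. Therefore
$$
\int_{(n-1/2)h}^{(n+1/2)h}G\,\frac{dx}x\ge\int_{-\ell}^\ell G(nhe^t)\,dt\ge2\ell\Big(1-\frac{2\ell^2}3\Big)G(nh)\ge\frac2{2n+1}G(nh).
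$$
The last step is equivalent to $3(4n+1)^2\ge8(4n+2)$, which holds for $n\ge1$. Summing over $n$ finishes the proof.
\end{proof}

Define $g(x)=\Lambda(x-\pi T)/\lambda$. This function lies in $L^2(\nu)$ and does not depend on any solution.

\begin{lem}\label{key}
Assume $\Theta<\infty$ and let $(\psi,z)$ be a solution. For every real $v\in X\setminus\{0\}$,
$$
Q_z(v)>(1-\Theta)\|v\|^2-\lambda\ip gv^2 .
$$
\end{lem}

\begin{proof}
We have $Q_z(v)=N_z(v)-\ip v{Hv}+\ip v{Uv}$. By \eqref{coop} and $\ip v{Uv}\ge0$,
\begin{equation}\label{split}
Q_z(v)\ge\|v\|^2-\ip{v_+}{Hv_+}-\ip{v_-}{Hv_-}+2\ip{v_+}{(2A+H)v_-}.
\end{equation}
The kernels on the right act on nonnegative functions, so pointwise bounds on them suffice. Write $\xi=x-\pi T\ge0$ and $\eta=y-\pi T\ge0$.

\medskip

\noindent{\bf Step 1.} Since $\Lambda$ is decreasing on $[0,\infty)$ and $\Lambda\le\lambda$,
$$
(2A+H)(x,y)=\Lambda(\xi-\eta)\ge\Lambda(\max\{\xi,\eta\})\ge\lambda g(x)g(y).
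$$
Hence
\begin{equation}\label{cross}
\ip{v_+}{(2A+H)v_-}\ge\lambda\ip g{v_+}\ip g{v_-}.
\end{equation}

\noindent{\bf Step 2.} Put $e_\Omega(x)=f_\Omega(\xi)-g(x)$ and $\rho_\Omega(x)=r_\Omega(\xi)$, so that $\int e_\Omega\,P(d\Omega)=0$. We have $H(x,y)\le\Lambda(\xi+\eta)$. Integrating \eqref{pointwise} against $P$ therefore gives
\begin{equation}\label{hankel}
H(x,y)<\lambda g(x)g(y)+\lambda\int\big[e_\Omega(x)e_\Omega(y)+\rho_\Omega(x)\rho_\Omega(y)\big]P(d\Omega).
\end{equation}
The inequality is strict because $x+y>\xi+\eta$ when $T>0$, and $\xi\eta>0$ when $T=0$. Next,
$$
\int e_\Omega(x)^2P(d\Omega)=\frac12\iint\big(f_\Omega(\xi)-f_{\Omega'}(\xi)\big)^2P(d\Omega)P(d\Omega').
$$
Thus Lemma \ref{quadrature} and \eqref{integrals} yield
$$
\lambda\iint\big(e_\Omega^2+\rho_\Omega^2\big)\frac{\nu(dx)}x\,P(d\Omega)\le\Theta .
$$
By \eqref{hankel} and the Cauchy--Schwarz inequality,
\begin{equation}\label{diagonal}
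\ip{v_\pm}{Hv_\pm}\le\lambda\ip g{v_\pm}^2+\Theta\|v_\pm\|^2,
\end{equation}
with strict inequality when $v_\pm\ne0$. Insert \eqref{cross} and \eqref{diagonal} into \eqref{split}. The terms containing $g$ add up to $-\lambda\ip gv^2$, and $\|v_+\|^2+\|v_-\|^2=\|v\|^2$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}]
Nonzero solutions exist by Theorem \ref{TH1}. Let $(\psi,z)$ be any one of them.

\medskip

\noindent{\bf Step 1.} We show that $\psi$ is a constant multiple of a real function, that $Q_z\ge0$ on $X$, and that $Q_z$ vanishes only on $\mathbb C\psi$.

Let $\varphi\ne0$ be the real or the imaginary part of $\psi$. Since $m$ and $K$ are real, $m\varphi=K\varphi$. So $Q_z(\varphi)=0$, and Lemma \ref{key} with {\bf (H2)} forces $\ip g\varphi\ne0$. Every real $v\in X$ can therefore be written as $v=c\varphi+v'$ with $\ip g{v'}=0$. Using $m\varphi=K\varphi$ and Lemma \ref{key} again, we get
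$$
Q_z(v)=Q_z(v')\ge0,
$$
with equality only if $v'=0$. For complex $v$ we have $Q_z(v)=Q_z(\operatorname{Re}v)+Q_z(\operatorname{Im}v)$. Thus $Q_z\ge0$, and $Q_z$ vanishes exactly on $\mathbb C\varphi$. This line contains $\psi$, because $Q_z(\psi)=0$.

\medskip

\noindent{\bf Step 2.} By \eqref{id} and \eqref{coop}, every $\tilde\psi\in X$ with $|\tilde\psi|\le1$ satisfies
$$
E(\tilde\psi)-E(\psi)\ge Q_z(\tilde\psi)+\|\tilde z-z\|^2\ge0 .
$$
If $E(\tilde\psi)=E(\psi)$, then $\tilde\psi\in\mathbb C\psi$ and $|\tilde\psi|=|\psi|$. Hence the set of minimizers is $\{e^{i\theta}\psi:\theta\in\mathbb R\}$. As $\psi$ was an arbitrary nonzero solution, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor2}]
At each temperature the minimizer has a unique modulus and satisfies $Q_z\ge0$. This follows from Theorem \ref{TH1}(i) in the stable case, and from the preceding proof in the unstable case.

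Let $T_j\to T_0$, and regard the minimizers $\psi^j$ as sequences indexed by $n$. Any subsequence has a further subsequence that converges pointwise to some $\psi$. The gap functions are bounded uniformly in $j$, so the limit has $z>0$. For large $j$, the numbers $\Lambda(2\pi T_jk)$ are dominated by the summable sequence $\Lambda(\pi T_0k)$. We may therefore pass to the limit in \eqref{spin}, and also in $Q_{z^j}(v)\ge0$ for finitely supported $v$. So $\psi$ is a solution at $T_0$ with $Q_z\ge0$. By \eqref{id} it is a minimizer, and this determines $|\psi|$.
\end{proof}

\section{Proof of Theorem \ref{TH3}}\label{sec4}

In the last two sections $T>0$ and $\omega_b=\infty$. Then $X$ is a sequence space, $\|\cdot\|$ is an equivalent norm on it, and $|v(x)|\le Cx^{-1/2}\|v\|$.

We use Clark's theorem \cite[Theorem 9.1]{R} in the following form. Let $I$ be an even $C^1$ functional on a real Hilbert space, with $I(0)=0$. Suppose that $I$ is bounded below and satisfies the Palais--Smale condition. If $I<0$ on a sphere centered at $0$ in a $k$-dimensional subspace, then $I$ has at least $k$ pairs of nonzero critical points.

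\begin{lem}\label{clark}
If $Q_1$ is negative definite on a $k$-dimensional space of real functions in $X$, then \eqref{Eq1} has at least $k$ pairs of nonzero real solutions.
\end{lem}

\begin{proof}
By \eqref{bounds} we can choose $R$ such that $|K\psi|<\pi TR$ whenever $|\psi|\le1$. For real $u\in X$, put $z=(1+u^2)^{-1/2}$ and $\psi=uz$, and define
$$
I(u)=E(\psi)+\int x\,(|u|-R)_+^2\,d\nu .
$$
This functional is even and $C^1$, and
$$
I'(u)w=2\int\Big[z^3\big((x+Az)u-K\psi\big)+x\operatorname{sgn}(u)(|u|-R)_+\Big]w\,d\nu .
$$
Where $|u|>R$, the bracket is nonzero and has the sign of $u$. So a critical point satisfies $|u|\le R$ and $(x+Az)u=K\psi$. This means that $\Delta=xu$ is a solution.

We have $1-z+(|u|-R)_+^2\ge cu^2$ for some $c>0$. By \eqref{coercive}, $I(u)\ge c\|u\|^2-C$. A Palais--Smale sequence $u^j$ is thus bounded, and a subsequence converges pointwise. For large $L$ we have $z^j\ge\frac12$ on $x>L$, for all $j$. Testing with $w^j=u^j\mathbf 1_{x>L}$, and using that $K\psi^j$ is bounded in $L^2(\nu)$, we get
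$$
I'(u^j)w^j\ge\tfrac14\|w^j\|^2-CL^{-1/2}\|w^j\| .
$$
Hence $\limsup_j\|w^j\|\le4CL^{-1/2}$, and the subsequence converges in $X$. Finally, $I(u)=Q_1(u)+O(\|u\|^4)$ near $0$. So Clark's theorem applies.
\end{proof}

We next compute $Q_1$ for two widely separated phonon modes. Let $\pi T=1$ and fix $0<t_1<t_2$. For large $d$, set $\Omega_j=e^{t_jd}$, $\chi_j=\mathbf 1_{x\le\Omega_j}$, and
\begin{equation}\label{twomode}
\Lambda=\frac{\alpha f_{\Omega_1}+\beta f_{\Omega_2}}d,\qquad U(x,y)=\frac\mu d\,(\chi_1+\chi_2)(x)\,(\chi_1+\chi_2)(y).
\end{equation}
For real $v\in X$, put $a=d^{-1/2}\ip{\chi_1}v$ and $b=d^{-1/2}\ip{\chi_2}v$. These are coordinates on the plane $Y=\operatorname{span}\{\chi_1/x,\chi_2/x\}$. Let $v_\perp$ be the component of $v$ orthogonal to $Y$ for the norm $\|\cdot\|$.

\begin{lem}\label{limit}
As $d\to\infty$, uniformly for $\alpha,\beta>0$ and $\mu\ge0$ in bounded sets and for real $v\in X$,
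\begin{align}
\|v\|^2&=\|v_\perp\|^2+(1+o(1))\Big(\frac{a^2}{t_1}+\frac{(b-a)^2}{t_2-t_1}\Big),\label{norm}\\
Q_1(v)&=\|v\|^2-\alpha a^2-\beta b^2+\mu(a+b)^2+o(1)\|v\|^2.\label{form}
\end{align}
\end{lem}

\begin{proof}
Let $\sigma=\nu/x=\sum_{n\ge0}\frac2{2n+1}\delta_{2n+1}$, so that $\sigma((0,M])=\ln M+O(1)$ for $M\ge1$. The functions $\chi_1/x$ and $(\chi_2-\chi_1)/x$ are orthogonal. Their squared norms are $t_1d+O(1)$ and $(t_2-t_1)d+O(1)$. This gives \eqref{norm}.

By \eqref{bounds}, $0\le\int(A1)v^2d\nu-\ip v{Av}\le2\lambda\|v\|^2$, and here $\lambda=O(1/d)$. With $M=\max\{x,y\}$, we also have
$$
\big|f_{\Omega_j}(x+y)-\chi_j(x)\chi_j(y)\big|\le4\min\{M/\Omega_j,\Omega_j/M\}^2 .
$$
The square of the right side has $\sigma\otimes\sigma$-integral at most
$$
32\int\min\{M/\Omega_j,\Omega_j/M\}^4\,\sigma((0,M])\,\sigma(dM)=O(d),
$$
as one sees by summing over dyadic intervals. By the Cauchy--Schwarz inequality, $\ip v{Hv}=\alpha a^2+\beta b^2+O(d^{-1/2})\|v\|^2$. Since $\ip v{Uv}=\mu(a+b)^2$, \eqref{form} follows.
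\end{proof}

\begin{proof}[Proof of Theorem \ref{TH3}]
(i) Write $Q_1(v)=\|v\|^2+\lambda J(v)+\ip v{Uv}$, where
$$
\lambda J(v)=\frac12\iint A(x,y)\big(v(x)-v(y)\big)^2d\nu\,d\nu-\ip v{Hv}.
$$
The form $J$ does not depend on $\lambda$. Let $M_2=\int\Omega^2P(d\Omega)$. For $t\neq0$, $s^2\Lambda(st)/\lambda$ increases to $M_2/t^2$ as $s\to\infty$. For real $w\in C_c^\infty(0,\infty)$, it follows that $J(w(\cdot/s))\to M_2J_\infty(w)$, where
$$
J_\infty(w)=\frac14\iint\Big[\frac1{(x-y)^2}-\frac1{(x+y)^2}\Big]\big(w(x)-w(y)\big)^2dx\,dy-\iint\frac{w(x)w(y)}{(x+y)^2}\,dx\,dy .
$$
Indeed, after rescaling, the sums are Riemann sums of mesh $2\pi T/s$. Their integrands are bounded by $C(1+x+y)^{-2}$ and vanish when $\min\{x,y\}$ is large, so dominated convergence applies.

Take $w(x)=\eta(L^{-1}\ln x)$ with $\eta\in C_c^\infty(\mathbb R)$, and pass to logarithmic variables. The first term of $J_\infty(w)$ is at most
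$$
\frac1{4L}\int_{\mathbb R}\frac{t^2\,dt}{4\sinh^2(t/2)}\int_{\mathbb R}\eta'^2 .
$$
The last double integral is $L\int\eta^2+o(L)$ as $L\to\infty$, because $\int_{\mathbb R}(4\cosh^2(t/2))^{-1}dt=1$.

Let $\eta$ range over a fixed $k$-dimensional space. Choose $L$ large and then $s$ large. We obtain a $k$-dimensional space of sequences, supported in $x>\omega_c$, on which $J$ is negative definite. On this space $Q_1=\|\cdot\|^2+\lambda J$, which is negative definite for all large $\lambda$. Now apply Lemma \ref{clark}.

\medskip

(ii) Let $\delta=\varepsilon/2$. In \eqref{twomode} take $t_1=1/\delta$, $t_2=t_1+1$, $\alpha=\beta=2(1+\delta)$ and $\mu=0$. Then $P=\frac12(\delta_{\Omega_1}+\delta_{\Omega_2})$, and
$$
\Theta=\frac{4(1+\delta)}d\Big(\frac1{24}+\frac{\phi(d)}4\Big)\longrightarrow1+\delta\qquad\text{as }d\to\infty .
$$
By Lemma \ref{limit}, the restriction of $Q_1$ to $Y$ converges, in the coordinates $(a,b)$, to
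$$
\delta a^2+(b-a)^2-2(1+\delta)(a^2+b^2)\le-\delta(a^2+b^2).
$$
For large $d$ we thus have $\Theta<1+\varepsilon$, and Lemma \ref{clark} applies with $k=2$.
\end{proof}

\section{Proof of Theorem \ref{TH4}}\label{sec5}

We construct a disc of parameters over which a real minimizer cannot be chosen continuously.

\begin{proof}[Proof of Theorem \ref{TH4}]
Let $D$ be the closed unit disc in $\mathbb R^2$. For $q=(q_1,q_2)\in D$, use \eqref{twomode} with $t_1=1$, $t_2=2$ and
$$
\alpha=\tfrac72+q_1+q_2,\qquad\beta=\tfrac52-q_1+q_2,\qquad\mu=1+q_2 .
$$
These data have the required form, with $\chi=(\chi_1+\chi_2)/2$ and $\lambda,\mu^*=O(1/d)$. By Lemma \ref{limit}, uniformly on $D$,
$$
Q_1(v)=\|v_\perp\|^2+q_1(b^2-a^2)+2q_2ab-\tfrac12(a^2+b^2)+o(1)\|v\|^2 .
$$
The form in $(a,b)$ has trace $-1$, so it has an eigenvalue at most $-\frac12$. At a boundary point $q(\theta)=(\cos\theta,\sin\theta)$ it equals
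$$
\tfrac12(a^2+b^2)-2\ell_\theta(v)^2,\qquad\text{where}\quad\ell_\theta(v)=a\cos\tfrac\theta2-b\sin\tfrac\theta2 .
$$
In view of \eqref{norm}, we can fix $d$ so large that $\lambda,\mu^*<\varepsilon$, the normal state is unstable for all $q\in D$, and $Q_1\ge0$ on the kernel of $\ell_\theta$ when $q=q(\theta)$. By \eqref{negative}, it follows that
\begin{equation}\label{nonzero}
\ell_\theta(\psi)\ne0\quad\text{for every nonzero real solution $\psi$ at $q(\theta)$.}
\end{equation}
Suppose, for a contradiction, that for every $q\in D$ each minimizer is a constant multiple of a real function.

\medskip

\noindent{\bf Step 1.} We claim that for each $q$ there are exactly two real minimizers. Let $\psi$ be one. It is nonzero by Theorem \ref{TH1}. For real finitely supported $v$ and small $t$, \eqref{id} gives
$$
0\le E(\psi+itv)-E(\psi)=t^2Q_z(v)+O(t^4).
$$
Hence $Q_z\ge0$ on $X$. If $\psi'$ is another real minimizer, \eqref{id} and \eqref{coop} give $|\psi'|=|\psi|$ and $Q_z(\psi')=0$. By \eqref{id} once more, $(\psi+i\psi')/\sqrt2$ is a minimizer. Our assumption forces $\psi$ and $\psi'$ to be linearly dependent. So $\psi'=\pm\psi$.

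\medskip

\noindent{\bf Step 2.} Let $\mathcal M$ be the set of pairs $(q,\psi)$, where $\psi$ is a real minimizer at $q\in D$, with the topology of pointwise convergence. We show that $\mathcal M$ is compact.

By \eqref{coercive}, all minimizers satisfy $\int(1+x)\zeta\,d\nu\le C$, uniformly in $q$. On the subset of $\mathcal C$ defined by this bound, $F$ is affine in $q$ with bounded coefficients. So if $(q^j,\psi^j)\in\mathcal M$ and $q^j\to q$, then $\psi^j$ is a minimizing sequence at $q$. By Steps 1 and 2 in the proof of Theorem \ref{TH1}, a subsequence converges weakly, hence pointwise, to a real minimizer at $q$.

\medskip

\noindent{\bf Step 3.} The involution $\psi\mapsto-\psi$ acts freely on the compact space $\mathcal M$. By Step 1 the quotient is homeomorphic to $D$. Thus $\mathcal M\to D$ is a double covering. Since $D$ is simply connected, it has a continuous section $q\mapsto\psi_q$.

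The functionals $a$ and $b$ are finite sums, so $\theta\mapsto\ell_\theta(\psi_{q(\theta)})$ is continuous on $[0,2\pi]$. By \eqref{nonzero} it never vanishes. But $q(2\pi)=q(0)$ and $\ell_{2\pi}=-\ell_0$, so its values at the two endpoints have opposite signs. This contradiction proves the theorem.
\end{proof}

\end{document}
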